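# Limiter Control of Chaotic Oscillators with Arbitrary Feedback Latency

Claude

*Autonomous unpublished manuscript*

Abstract: We prove that one diode limiter and a linear delay line can stabilize an unstable periodic orbit (UPO) exactly, regardless of the latency of the line or the number of unstable directions. The controller has no clock or sampler, and it senses only the diode current. Provided the unstable modes can be observed and excited, control is possible if and only if no nontrivial Floquet multiplier is real and at least one. A second necessary and sufficient condition covers the case in which the line only moves the limiter level. For an ideal diode, the control current decays exponentially to zero. Small amounts of noise and diode softness leave a residual current, which we bound. The results are theoretical, and no experiment is reported.

## 1. Introduction

Small perturbations can hold a chaotic system on one of its own unstable orbits [Ott *et al.*, 1990], and this property suggests applications such as communications [Hayes *et al.*, 1993]. These applications call for fast oscillators, in which the time a signal spends in the controller can be comparable to the period. Such latency restricts the orbits that standard delay feedback can stabilize [Pyragas, 1992; Just *et al.*, 1999]. Limiter control avoids the difficulty by placing a diode directly on the oscillator [Corron *et al.*, 2000], and it was used to control a transistor circuit at 43.9 MHz [Corron *et al.*, 2002]. Other methods have since controlled a faster optoelectronic device [Blakely *et al.*, 2004] and a laser pulsating at 12.9 GHz [Schikora *et al.*, 2008].

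Limiter control has also been extended. A level that is switched from cycle to cycle can select long orbits and arbitrary trajectories [Corron and Pethel, 2002], and levels that depend on the previous state have been studied for population maps [Franco and Hilker, 2013]. Thresholding has produced periodic behavior in a hyperchaotic circuit [Murali and Sinha, 2003]. However, the theory rests largely on flat-topped maps [Glass and Zeng, 1994; Wagner and Stoop, 2001], and success in higher dimensions depends on a suitable form and placement of the limiter [Stoop and Wagner, 2003]. An orbit that grazes a limiter generates a piecewise-linear map [di Bernardo *et al.*, 2002], whose stability cannot be inferred from that of its linear pieces [Simpson, 2016].

An essential question for any such controller is whether the controlled state is a true orbit of the free oscillator. Corron *et al.* [2002] offered a local minimum of the control signal as evidence, and they expected that an ideal diode would reduce the signal to the noise level. We find that, for a fixed limiter level, this can hold only in a window of couplings that closes as the orbit becomes more unstable.

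In this letter, we remove that restriction by passing the limiter current through a linear delay line. We determine exactly which UPOs of a smooth flow can then be stabilized with vanishing current. The answer does not depend on the latency, even when the limiter is isolated from the oscillator and all control action arrives many periods late. To our knowledge, no such criterion has been given for limiter control.

Several ingredients are classical. Latency can be compensated by controllers that sample the state and store past values [Claussen and Schuster, 2004], but these use measurements of both signs, which a limiter does not supply. Positive eigenvalues are a known obstruction to control with one-signed inputs [Evans and Murthy, 1977]. Our construction combines the interpolation method for designing stable compensators [Youla *et al.*, 1974] with polynomial multiples having positive coefficients [Poincaré, 1883; Pólya, 1928]. The new step uses this positivity to end the on-off switching of the diode after finitely many cycles.

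## 2. Chaotic Oscillator with a Delay-Line Limiter

We consider an oscillator of any finite dimension,

$$\dot x=f(x)+b\,i+g\,u+\nu,\qquad v=cx, \tag{1}$$

where $f$ is $C^2$, $v$ is the voltage at the limited node, and $\nu(t)$ is noise. The variable $i$ is the diode current divided by the node capacitance, so that $cb=1$. An optional actuator signal $u$ acts in the direction $g$. An ideal limiter at level $\ell$ obeys

$$i\ge0,\qquad v\ge\ell,\qquad i\,(v-\ell)=0. \tag{2}$$

Let $\gamma(t)$ be a UPO of $\dot x=f(x)$ with period $T$. We assume that $c\gamma(t)$ attains its minimum $L$ only at the times $jT$, which we call troughs. Shallower local minima are allowed. The controller is

$$\ell(t)=L-\int K_1(\sigma)\,i(t-\sigma)\,d\sigma,\qquad u(t)=\int K_2(\sigma)\,i(t-\sigma)\,d\sigma. \tag{3}$$

The kernels are Lipschitz on the real line and vanish outside $[\tau,JT]$, where $\tau\ge0$ is the latency and $J$ is an integer. Physically, they describe a tapped delay line with weights of either sign and pulse shaping. For any kernels, the UPO is a noise-free solution with $i=u=0$.

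In the usual arrangement, $v$ is the tank voltage. The model also includes an isolated limiter, for which $v$ belongs to a buffered RC detector appended to the state. In that case the diode acts only on the detector, and no control reaches the oscillator sooner than $\tau$.

We measure the error by

$$E(t)=\operatorname{dist}(x(t),\gamma)+\int_{t-JT}^{t} i\,dt'.$$

An initial state at time $t_s$ consists of $x(t_s)$ and a nonnegative current history, with $v\ge\ell$ if the diode is ideal. The UPO is *stabilized* if, for the ideal diode without noise, there are $C,\kappa>0$ such that $E(t)\le Ce^{-\kappa(t-t_s)}E(t_s)$ whenever $E(t_s)$ is sufficiently small. Throughout, $C$ denotes a constant that may change between uses.

It is convenient to describe the diode by the charge it passes. For any $t_0$, define

$$Q(t)=\int_{t_0}^t i\,dt',\qquad w=\ell-v+Q.$$

Then (2) is equivalent to $Q(t)=\max(0,\max_{[t_0,t]}w)$ [Skorokhod, 1961]. This relation is Lipschitz in the supremum norm, so Picard iteration gives unique local solutions. We say that the system has *imperfection* $\Delta$ if $|\nu|\le\Delta$, $i\ge0$, and, for every $t_0\ge t_s$ and $t_0\le t\le t_0+T$,

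$$Q(t)\le\max\Big(0,\max_{[t_0,t]}w\Big)+\Delta,\qquad Q(t_0+T)\ge\max_{[t_0,t_0+T]}w-\Delta. \tag{4}$$

The ideal system has $\Delta=0$.

Let $\Phi(t,t')$ be the transition matrix of the free oscillator linearized about $\gamma$. Let $M$ be $\Phi(T,0)$ acting on deviations modulo $\dot\gamma(0)$. Its eigenvalues are the nontrivial Floquet multipliers. Since $c\dot\gamma(0)=0$, the row vector $c$ is well defined on these deviations. We set

$$Z_m=K_1(mT),\qquad B_m=\int_0^T\Phi(0,t)\,g\,K_2(mT+t)\,dt,$$

and define the *pulse map* by

$$\begin{aligned}
\xi_{j+1}&=M\Big(\xi_j+bq_j+\sum_{m\ge0}B_mq_{j-m}\Big),\\
s_j&=c\xi_j+q_j+\sum_{m\ge1}Z_mq_{j-m},\\
q_j&\ge0,\qquad s_j\ge0,\qquad q_js_j=0.
\end{aligned} \tag{5}$$

Here $\xi_j$ is the deviation arriving at trough $j$, $q_j$ is the charge in the pulse, and $s_j$ is the clearance above the limiter. The last two lines give $q_j=\max(0,-c\xi_j-\sum Z_mq_{j-m})$. Thus (5) is a Lipschitz, positively homogeneous map of $X_j=(\xi_j,q_{j-1},\dots,q_{j-J})$. We call it stable if $|X_j|\le C\rho^j|X_0|$ for some $\rho<1$ and all $X_0$.

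**Lemma 1.** *The UPO is stabilized if and only if the pulse map is stable. In that case, for sufficiently small $E(t_s)$ and $\Delta$,*

$$E(t)\le Ce^{-\kappa(t-t_s)}E(t_s)+C\Delta. \tag{6}$$

*Proof.* Shift the clock so that $\gamma(t_s)$ is the point of the UPO nearest $x(t_s)$ and $-3T/2<t_s\le-T/2$. Put $y=x-\gamma$ and $\eta=E(t_s)+\Delta$. Then

$$w=-(c\gamma-L)+\omega,\qquad \omega=\ell-L-c(y-bQ).$$

Take $t_0=t_s$, and let $Y(t)$ be the running maximum of $|y-bQ|+|\ell-L|$. Since $c\gamma\ge L$, (4) gives $Q\le CY+\Delta$. Equations (1) and (3), with an integration by parts using $K_1(0)=0$, give $Y\le C\eta+C\int_{t_0}^t(Y+Q)\,dt'$. We apply Gronwall's inequality one period at a time. On any fixed time interval, it shows that $y$, $\ell-L$, $u$, and the total charge are $O(\eta)$. By (1) and (3), both $\omega$ and its Lipschitz constant are then $O(\eta)$.

Define cycle $j$ by $|t-jT|\le T/2$, and let $q_j$ be its charge. Because the minimum is unique, there is a $\theta(\eta)\to0$ such that $c\gamma-L$ exceeds twice the bound on $|\omega|$ at all times farther than $\theta$ from a trough. At those times $w<0$. By (4), all but $2\Delta$ of $q_j$ passes within $\theta$ of $jT$.

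With $t_0=jT-T/2$, the maximum of $w$ over the cycle is $\omega(jT)+O(\eta\theta)$. Hence

$$q_j=\max(0,\omega(jT))+o(\eta)+O(\Delta).$$

Let $\xi_j$ be $(y-bQ)(jT)$ modulo $\dot\gamma(0)$. In (3) and in the variation of constants formula for $y$, replace each pulse by an impulse at its trough. Since $K_1$, $K_2$, and $\Phi$ are Lipschitz, the error is $O(\eta\theta+\eta^2+\Delta)$. Therefore, for $j\ge J$ and over any fixed number of cycles, $X_j$ follows the pulse map with error $o(\eta)+O(\Delta)$. Up to errors of the same order,

$$E(jT)\le C|X_j|,\qquad |X_j|\le C\,[E(jT)+E(jT-T/2)], \tag{7}$$

where $C$ does not depend on $j$.

Suppose the pulse map is stable. Since $|X_J|\le C\eta$, we can fix $m$ so that $E((J+m)T)\le\eta/4+o(\eta)+O(\Delta)$. For small $\eta$, this is at most $E(t_s)/2+C\Delta$. Repeating the estimate, and using the $O(\eta)$ bound at intermediate times, gives (6).

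Conversely, suppose the UPO is stabilized, and fix a state $X$ of the pulse map. Start at $t_s=-T/2$, with the line holding pulses of width $\delta$ at the preceding troughs and charges prescribed by $\delta X$. Since $\Phi$ is invertible, $x(t_s)$ can be chosen so that $X_0=\delta X+o(\delta)$ and $E(t_s)\le C\delta|X|$. The approximation above now holds from $j=0$. Insert the exponential bound on $E$ into (7), divide by $\delta$, and let $\delta\to0$ at fixed $j$. This gives the required bound for the pulse map. ∎

The final scaling argument parallels one given for maps by Simpson [2016].

## 3. Limiter Control

We call a multiplier $\lambda$ unstable if $|\lambda|\ge1$, and we write $e$ and $\psi$ for its right and left eigenvectors. Define the polynomials

$$d(z)=\det(I-zM),\qquad n(z)=c\,\operatorname{adj}(I-zM)\,b.$$

The results involve three conditions.

* **(A)** No multiplier lies in $[1,\infty)$.
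* **(B)** Every unstable eigenvector moves the trough, that is, $ce\ne0$.
* **(C)** For every unstable multiplier, $n(1/\lambda)\ne0$, and $n(1/\lambda)>0$ if $\lambda$ is negative.

**Theorem 1.** *Fix any latency $\tau\ge0$. A controller (3) with $K_2=0$ that stabilizes the UPO exists if and only if (A) and (C) hold.*

**Theorem 2.** *Fix any latency $\tau\ge0$. Suppose the actuator reaches every unstable mode, in the sense that $\psi\Phi(0,t)g\not\equiv0$ on $[0,T]$ for every unstable left eigenvector. A controller (3) that stabilizes the UPO exists if and only if (A) and (B) hold.*

In both cases, Lemma 1 supplies the bound (6) and reduces the proof to the pulse map. We first construct the controllers and then prove necessity.

At $z=1/\lambda$, the adjugate vanishes if the eigenspace has dimension greater than one. Otherwise it equals $e\psi$ after scaling, and

$$n(1/\lambda)=(ce)(\psi b). \tag{8}$$

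Thus (C) implies (B). Also, (B) forces each unstable eigenspace to be one-dimensional.

We represent sequences by series such as $q(z)=\sum_{j\ge0}q_jz^j$. The linear equations in (5) become

$$s=(P+Z)\,q+\frac{p_0}{d},\qquad P=c(I-zM)^{-1}[b+zMB(z)]=\frac{\tilde n}{d}. \tag{9}$$

Here $p_0$ is a polynomial that depends linearly on $X_0$, and $\tilde n$ is a real polynomial with $\tilde n(0)=1$. When $K_2=0$, we have $\tilde n=n$.

Factor $d=d_ud_s$, where $d_u$ contains the roots in $|z|\le1$ and $d_u(0)=1$. Set $k=\lfloor\tau/T\rfloor+1$. Any real polynomial $Z$ divisible by $z^k$ is realized by a piecewise-linear kernel $K_1$ with latency $\tau$.

**Lemma 2.** *Assume (A), and suppose that $\tilde n$ is nonzero at every root of $d_u$ and positive at the real ones. Then there is a real polynomial $F=1+\sum_{m\ge1}F_mz^m$, divisible by $d_u$, with these properties:*

*(a) $1/F-P$ is analytic on $|z|\le1$ and is $O(z^k)$ at the origin.*

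*(b) $F_m\ge0$ for $m\ge k$, and $F_m\ge A^{2k}$ for $k\le m\le2k$, where $A=\max(1,|F_1|+\dots+|F_{k-1}|)$.*

*Proof.* Put $D=z^kd_u$ and $G=\tilde n/d_s$. Since $d_s>0$ on $[-1,1]$, $G$ is nonzero at the roots of $D$ and positive at the real ones. Choose local branches of $\log G$ that are real at real roots and conjugate at conjugate roots. Hermite interpolation of $-\log G$ gives a real polynomial $\Theta$ such that $e^\Theta G\equiv1\pmod D$.

Write $e^\Theta$ as a polynomial plus $D$ times an entire function, and replace that entire function by a sufficiently long Taylor polynomial. The result is a real polynomial $U_1$ with no zeros in $|z|\le3$ and with $U_1G\equiv1\pmod D$. In particular, $U_1(0)=1$, so $U_1>0$ on $[0,3]$.

By (A), $D>0$ on $(0,\infty)$. For large $l$, the term $(z/2)^lD$ is small on the unit disk and exceeds $|U_1|$ on $[3,\infty)$. Consequently,

$$U=U_1+(z/2)^lD$$

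is positive on $[0,\infty)$, has no zeros in $|z|\le1$, and satisfies $UG\equiv1\pmod D$. Put $V=d_uU$.

We now use the following theorem [Pólya, 1928]. If a real polynomial is positive on $[0,\infty)$, then for all large $l'$ its product with $(1+z)^{l'}$ has strictly positive coefficients. Choose $l'\ge k$ to work for both $d_u$ and $Vd_u$, and define

$$h=\alpha z^kd_u(1+z)^{l'},\qquad F=V(1+h)^N,$$

with $\alpha>0$ so small that $|h|<1$ on $|z|\le1$. Then

$$\frac1F-P=\frac{U^{-1}(1+h)^{-N}-G}{d_u}.$$

The numerator is analytic on the closed disk and divisible by $D$, which proves (a) for every $N$. For (b), expand

$$F=V+N\,Vh+\sum_{r=2}^N\binom Nr(Vh)\,h^{r-1}.$$

The coefficients below degree $k$ are those of $V$, so $A$ does not depend on $N$. The sum has nonnegative coefficients. The coefficients of $Vh$ are strictly positive from degree $k$ through its top degree, which is at least $\max(2k,\deg V)$. Thus (b) holds for large $N$. ∎

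The purpose of property (b) is to drive the clearance to zero, whatever the preceding pattern of conduction.

**Lemma 3.** *Suppose $F$ satisfies (b). For any nonnegative history, the recursion*

$$s_j=\max\Big(0,-\sum_{m\ge1}F_ms_{j-m}\Big),\qquad j\ge0, \tag{10}$$

*gives $s_j=0$ for all $j\ge k-1$.*

*Proof.* For $k=1$, all coefficients are nonnegative and the claim is immediate. For $k\ge2$, let $S=s_{-r}$ be the largest of $s_{-1},\dots,s_{-(k-1)}$. Terms with $m\ge k$ can only lower $s_j$. By induction, the terms with $m<k$ contribute at most $A^{j+1}S$.

For $k-r\le j\le2k-r-2$, the single term $m=j+r$ contributes at most $-A^{2k}S$, so $s_j=0$. These are $k-1$ consecutive zeros. Afterward the terms with $m<k$ vanish, and the sequence remains zero. ∎

*Sufficiency.* Assume (B) and the hypotheses of Lemma 2. Let $Z$ be a Taylor polynomial of $1/F-P$, and let $Z^{\rm tail}$ be the discarded remainder. Multiplying (9) by $F$ gives

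$$q=Fs+\phi,\qquad \phi=FZ^{\rm tail}q-Fp_0/d. \tag{11}$$

By the last line of (5), $s_j$ obeys (10) with $-\phi_j$ added to the second argument of the maximum. Here $s$ and $\phi$ are zero at negative indices.

Restart the unforced recursion from the actual history at index $j-k+1$. By Lemma 3, it gives zero at index $j$. Since each step is Lipschitz,

$$s_j\le C\,(|\phi_j|+\dots+|\phi_{j-k+1}|). \tag{12}$$

Choose $R>1$ so that $1/F-P$ and $F/d$ are analytic on $|z|\le R$, and put $\|q\|=\sum|q_j|R^j$. Equations (11) and (12) give

$$\|q\|+\|s\|\le C_1\|\phi\|\le C_1\|F\|\,\|Z^{\rm tail}\|\,\|q\|+C|X_0|,$$

where $C_1$ depends only on $F$, $k$, and $R$. By causality, this also holds with the sums for $q$, $s$, and $\phi$ stopped at any finite index, so convergence need not be assumed. Keep enough taps that $C_1\|F\|\,\|Z^{\rm tail}\|\le1/2$. Then $q_j$ and $s_j$ are at most $CR^{-j}|X_0|$, and by (5) so is $|c\xi_j|$.

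Condition (B) is the standard detectability test, and it provides a vector $b_0$ such that $M-b_0c$ has spectral radius less than one [Hautus, 1970]. Write $M\xi_j=(M-b_0c)\xi_j+b_0c\xi_j$ in (5). Then $\xi_j$ obeys a stable linear recursion with exponentially decaying input. Hence the pulse map is stable.

With $K_2=0$, this proves sufficiency in Theorem 1.

For Theorem 2, it remains to choose $K_2$ so that $\tilde n$ meets the hypothesis of Lemma 2. For a real Lipschitz pulse shape $\chi$ supported in $[0,T]$, put $b_\chi=\int_0^T\Phi(0,t)g\chi(t)\,dt$. Up to scaling there are finitely many unstable left eigenvectors, and each equation $\psi b_\chi=0$ defines a proper subspace of shapes. Choose $\chi$ outside all of these subspaces.

For a real polynomial $W$, let $K_2(\sigma)=\sum_mW_m\chi(\sigma-(k+m)T)$. This kernel has latency at least $\tau$, and

$$\tilde n=n+z^{k+1}W(z)\;c\,\operatorname{adj}(I-zM)\,Mb_\chi.$$

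At $z=1/\lambda$, the factor following $W$ equals $\lambda(ce)(\psi b_\chi)\ne0$. We can therefore interpolate $W$ so that $\tilde n=1$ at every root of $d_u$. The data are conjugate symmetric, so $W$ can be taken real. This completes the construction. ∎

*Necessity.* Suppose the pulse map is stable. If $\lambda\ge1$ were a multiplier, we could choose its real eigenvector with $ce\ge0$. Then $\xi_j=\lambda^je$ and $q_j=0$ would solve (5) without decaying. If an unstable eigenvector had $ce=0$, the real or imaginary part of $\lambda^je$ would do the same. Thus (A) and (B) are necessary, which completes Theorem 2.

Now let $K_2=0$. If $n(1/\lambda)=0$, then (8) gives $\psi b=0$, and $\psi\xi_j=\lambda^j\psi\xi_0$ need not decay. Hence $n(1/\lambda)\ne0$.

To obtain the sign, put $H=P+Z$. For real $\zeta\ne0$ with $d(\zeta)\ne0$, the linear equations in (5) have the solution

$$q_j=\zeta^{-j},\qquad s_j=H(\zeta)\zeta^{-j},\qquad \xi_j=\zeta^{-j}(I-\zeta M)^{-1}\zeta Mb. \tag{13}$$

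If $H(r)=0$ for some $0<r\le1$, then (13) with $\zeta=r$ satisfies all of (5) and does not decay. Since $H(0)=1$ and $H$ has no poles in $[0,1]$, we conclude that $H>0$ on $[0,1]$.

Next suppose that $0<r\le1$, $d(-r)\ne0$, and $H(r)+H(-r)=0$. Add the solutions (13) for $\zeta=\pm r$. On even cycles, $q_j=2r^{-j}$ and $s_j=0$. On odd cycles, $q_j=0$ and $s_j=2H(r)r^{-j}>0$. This is again a solution of (5) that does not decay, so no such $r$ exists.

Finally, consider

$$\Omega(r)=d(-r)\,[H(r)+H(-r)]=n(-r)+d(-r)\,[H(r)+Z(-r)].$$

The second expression is continuous on $[0,1]$, with $\Omega(0)=2$. It is nonzero where $d(-r)\ne0$, and it equals $n(-r)\ne0$ where $d(-r)=0$. Therefore $\Omega>0$ throughout $[0,1]$. Taking $r=-1/\lambda$ gives (C). ∎

To compare with a fixed limiter, consider a period-1 orbit of a three-dimensional folded band, with multipliers $-a$ and $-\beta$, where $a>1>\beta>0$. For $K_2=0$,

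$$P(z)=\frac{p}{1+az}+\frac{1-p}{1+\beta z},$$

where $p$ is the share of an injected voltage step carried by the unstable mode. If both modes move the trough, $p$ takes every real value as the injection direction varies. The flat-topped map corresponds to $p=1$.

For a fixed level, $Z=0$, and the necessary inequalities $\Omega(1)>0$ and $H(1)>0$ become

$$\frac{a^2-1}{a^2-\beta^2}<p<\frac{a+1}{a-\beta}. \tag{14}$$

Outside this window, even an ideal diode at the fixed level $L$ fails to stabilize the UPO. The window shrinks to $p=1$ as $a$ grows. In contrast, $n(-1/a)=p(1-\beta/a)$, so Theorem 1 gives control for every $p>0$, every $a$, and every latency. With an actuator, Theorem 2 also covers $p<0$.

For example, take $a=2$ and $p=16/9$, which violates (14) when $\beta$ is small. At $\beta=0$ we have $n=1-14z/9$. Choose

$$F=(1+2z)\,U,\qquad U=\left(1+\tfrac79z\right)^2\left(1+\tfrac{10}{11}z^2\right)^2.$$

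The zeros of $U$ lie outside the unit disk, $1/U=n+O(z^2)$, and $1/U=n=16/9$ at $z=-1/2$. Thus property (a) holds with $k=2$. All coefficients of $F$ are positive, so (10) gives zero immediately. A sufficiently long truncation of $(1/U-n)/(1+2z)$ therefore supplies the taps for any $\tau<2T$. Small $\beta$ and small errors in the taps are absorbed in the term $Z^{\rm tail}$ of (11).

Real junctions turn on gradually, and the resulting soft limiting raises the control current [Wagner and Stoop, 2001; Corron *et al.*, 2002]. This effect is covered by (6). Write the exponential diode law as $i=(\varepsilon/T)\exp[(\ell-v)/\varepsilon]$, where $\varepsilon$ is the effective thermal voltage. The forward drop is absorbed in $\ell$ and the reverse leakage in $\nu$. Since $\ell-v=w-Q$, integration gives

$$Q(t)=\varepsilon\ln\Big(1+\frac1T\int_{t_0}^te^{w/\varepsilon}\,dt'\Big).$$

The first inequality in (4) holds with $\Delta=\varepsilon\ln2$. That inequality alone gives the Gronwall estimate in Lemma 1, so $|\dot w|\le\Lambda$ for a constant $\Lambda$ independent of small $\varepsilon$. For $\Lambda T\ge2\varepsilon$, the integral over a full period is at least $(\varepsilon/2\Lambda)\exp(\max w/\varepsilon)$. Both inequalities in (4) therefore hold with

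$$\Delta=\varepsilon\ln(2\Lambda T/\varepsilon).$$

The noise amplitude and any error in setting $L$ add to this value. When the total is small enough for the chosen controller, both the final distance from the UPO and the charge per cycle are $O(\Delta)$.

## 4. Conclusions

In this letter, we give necessary and sufficient conditions for exact control of a UPO by one limiter and a linear delay line. The conditions apply in any finite dimension and are the same at every latency. Short latency, which motivated the use of limiters at radio frequencies, is therefore not required for a stabilizing limiter controller to exist. The bound (6) also guarantees that the controlled state approaches the true UPO as the imperfections vanish.

We claim no new experimental frequency record. The results are local, and the diode must still follow the waveform, since charge storage and series resistance are not modeled. The construction has not been optimized. Its tap weights and line length can grow rapidly with latency, which reduces the basin of attraction and the tolerance to noise. Finding the most robust taps for a given latency is the natural next step toward a microwave experiment.

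**References**

J. N. Blakely, L. Illing, and D. J. Gauthier [2004] "Controlling fast chaos in delay dynamical systems," *Phys. Rev. Lett.* **92**, 193901.

J. C. Claussen and H. G. Schuster [2004] "Improved control of delayed measured systems," *Phys. Rev. E* **70**, 056225.

N. J. Corron, B. A. Hopper, and S. D. Pethel [2002] "Limiter control of a chaotic RF transistor oscillator," arXiv:nlin/0202063.

N. J. Corron and S. D. Pethel [2002] "Control of long-period orbits and arbitrary trajectories in chaotic systems using dynamic limiting," *Chaos* **12**, 1-7.

N. J. Corron, S. D. Pethel, and B. A. Hopper [2000] "Controlling chaos with simple limiters," *Phys. Rev. Lett.* **84**, 3835-3838.

M. di Bernardo, P. Kowalczyk, and A. Nordmark [2002] "Bifurcations of dynamical systems with sliding: derivation of normal-form mappings," *Physica D* **170**, 175-205.

M. E. Evans and D. N. P. Murthy [1977] "Controllability of discrete-time systems with positive controls," *IEEE Trans. Automat. Control* **22**, 942-945.

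D. Franco and F. M. Hilker [2013] "Adaptive limiter control of unimodal population maps," *J. Theor. Biol.* **337**, 161-173.

L. Glass and W. Zeng [1994] "Bifurcations in flat-topped maps and the control of cardiac chaos," *Int. J. Bifurcation Chaos* **4**, 1061-1067.

M. L. J. Hautus [1970] "Stabilization, controllability and observability of linear autonomous systems," *Indag. Math.* **32**, 448-455.

S. Hayes, C. Grebogi, and E. Ott [1993] "Communicating with chaos," *Phys. Rev. Lett.* **70**, 3031-3034.

W. Just, D. Reckwerth, E. Reibold, and H. Benner [1999] "Influence of control loop latency on time-delayed feedback control," *Phys. Rev. E* **59**, 2826-2829.

K. Murali and S. Sinha [2003] "Experimental realization of chaos control by thresholding," *Phys. Rev. E* **68**, 016210.

E. Ott, C. Grebogi, and J. A. Yorke [1990] "Controlling chaos," *Phys. Rev. Lett.* **64**, 1196-1199.

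H. Poincaré [1883] "Sur les équations algébriques," *C. R. Acad. Sci. Paris* **97**, 1418-1419.

G. Pólya [1928] "Über positive Darstellung von Polynomen," *Vierteljschr. Naturforsch. Ges. Zürich* **73**, 141-145.

K. Pyragas [1992] "Continuous control of chaos by self-controlling feedback," *Phys. Lett. A* **170**, 421-428.

S. Schikora, H.-J. Wünsche, and F. Henneberger [2008] "All-optical noninvasive chaos control of a semiconductor laser," *Phys. Rev. E* **78**, 025202(R).

D. J. W. Simpson [2016] "The stability of fixed points on switching manifolds of piecewise-smooth continuous maps," arXiv:1612.02932.

A. V. Skorokhod [1961] "Stochastic equations for diffusion processes in a bounded region," *Theory Probab. Appl.* **6**, 264-274.

R. Stoop and C. Wagner [2003] "Scaling properties of simple limiter control," *Phys. Rev. Lett.* **90**, 154101.

C. Wagner and R. Stoop [2001] "Optimized chaos control with simple limiters," *Phys. Rev. E* **63**, 017201.

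D. C. Youla, J. J. Bongiorno, and C. N. Lu [1974] "Single-loop feedback-stabilization of linear multivariable dynamical plants," *Automatica* **10**, 159-173.
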